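\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Tangent Cone Estimate]
{A Short Proof of the Tangent Cone Estimate for the Loewner-Nirenberg Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Shen proved that, at a corner formed by transversal
$C^{1,1}$-hypersurfaces, the solution of the Loewner-Nirenberg problem
agrees with the solution in the tangent cone up to a relative error of
first order. We give a short proof, which is the same in all dimensions
$n\ge3$. It consists of one Kelvin transform and one barrier for a linear
operator.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Let $n\ge3$. The Loewner-Nirenberg problem in a domain
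$\Omega\subset\mathbb R^n$ asks for a positive function $u$ with
\begin{align}
\label{eq-Eq}\Delta u&=\frac14n(n-2)u^{\frac{n+2}{n-2}}\quad\text{in }\Omega,\\
\label{eq-Bdry}u&=\infty\quad\text{on }\partial\Omega.
\end{align}
The equation says that the metric $u^{\frac4{n-2}}|dx|^2$ has scalar
curvature $-n(n-1)$. All solutions in this paper are understood to be
positive, and $d$ denotes the distance to $\partial\Omega$.

For bounded smooth domains, Loewner and Nirenberg \cite{LN} solved the
problem and showed that $u$ is asymptotic to $d^{-\frac{n-2}2}$, the
profile of the solution in a half space. Full expansions were obtained
by Mazzeo \cite{Mazzeo} and by Andersson, Chru\'sciel and Friedrich
\cite{ACF}. Nonsmooth domains were considered by Marcus and V\'eron
\cite{MV}, and expansions in finite cones are due to Jiang \cite{Jiang}
and to Han, Jiang and Shen \cite{HJS}. At a corner with curved faces,
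the half space has to be replaced by the tangent cone. Our purpose is to
give a simple proof of the following result of Han and Shen
\cite[Theorem 1.1]{HS}.

\begin{theorem}\label{thrm-Main}
Let $u$ solve \eqref{eq-Eq}-\eqref{eq-Bdry} in a bounded Lipschitz domain
$\Omega\subset\mathbb R^n$, and let $x_0\in\partial\Omega$. Assume that,
near $x_0$, the boundary lies in the union of $k\le n$ hypersurfaces
$S_1,\dots,S_k$ of class $C^{1,1}$, which pass through $x_0$ and have
linearly independent normals there. Denote by $V$ the tangent cone of
$\Omega$ at $x_0$ and by $u_V$ the solution of
\eqref{eq-Eq}-\eqref{eq-Bdry} in $V$. Then there are a ball $B=B_r(x_0)$
and a $C^{1,1}$-diffeomorphism $T:B\to T(B)\subset\mathbb R^n$ such that
$$T(\Omega\cap B)=V\cap T(B),\qquad
T(\partial\Omega\cap B)=\partial V\cap T(B),$$
and
\begin{equation}\label{eq-Main}
\left|\frac{u(x)}{u_V(Tx)}-1\right|\le C|x-x_0|
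\quad\text{for all }x\in\Omega\cap B.
\end{equation}
The constants $r$ and $C$ are determined by $n$ and the geometry of
$\partial\Omega$ near $x_0$.
\end{theorem}

We know of two earlier approaches. The proof in \cite{HS} attaches to
each point $x$ two families of $k$ tangent balls, maps the regions they
bound conformally onto cones, and compares solutions in different cones
by means of an anisotropic gradient estimate. Shen and Wang \cite{SW}
and Shen, Wang and Xie \cite{SWX} work instead with barriers. They assume
$C^2$-regularity, but allow Riemannian background metrics, which we do
not consider. In \cite[Section 3]{SWX}, barriers of the form
$u_V\pm(Au_V^\beta+B|x|u_V)$ give \eqref{eq-Main} for $n\ge4$. For $n=3$
they give only the exponent $1/2$. The exponent $1$ is then reached by
the method of \cite{SW}, which needs the first eigenfunction of a
singular operator on a spherical domain and a lower bound for its
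eigenvalue.

Our proof involves only one cone and no spectral theory, and it does not
distinguish between dimensions. Take $x_0=0$ and $w=u_V\circ T$. In the
first step, we invert about the origin. The image of $\Omega$ lies
between two translates of $V$, and hence, for a fixed vector $a$,
\begin{equation}\label{eq-IntroSandwich}
u_V(x+|x|^2a)\le u(x)\le u_V(x-|x|^2a)
\end{equation}
wherever these terms are defined. It follows that $|u/w-1|\le C|x|^2/d$.
Thus $|u/w-1|$ can exceed a large multiple of $|x|$ only where $d/|x|$ is
small. In the second step, we note that at such points $|x|w$ is a
barrier for the linear equation satisfied by $u-w$, because the zeroth
order coefficient, of size $d^{-2}$, dominates all other terms.

Both steps have precedents. The first is a streamlined form of
\cite[Theorem 7.2]{HS}, where conformal images of the tangent cone yield
the estimate in the regions $d>\delta|x|$, with a constant $C/\delta$.
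The correction $|x|u_V$ appears in \cite{SWX}, following \cite{SW}, and
powers of the solution replace the nonsmooth distance function in the
barriers of \cite{HJS,SW}. Our contribution is the observation that the
first step confines the maximum principle to the region where the barrier
is easy to check. The proof is complete below. From the literature it
takes only textbook facts about the Laplacian \cite{GT} and, to construct
$u_V$, the solvability of \eqref{eq-Eq}-\eqref{eq-Bdry} in bounded smooth
domains \cite{LN}.

Section \ref{sec-Basic} collects the standard bounds for solutions.
Section \ref{sec-Cones} constructs $V$ and $T$. The two steps just
described are carried out in Section \ref{sec-Singular}.

\section{Comparison and Basic Estimates}\label{sec-Basic}

The results of this section are well known, see \cite{LN} and
\cite[Sections 2 and 3]{HS}, and we include their short proofs. Write
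$$m=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad \kappa=\frac14n(n-2),$$
so that \eqref{eq-Eq} reads $\Delta u=\kappa u^p$, and $m(p-1)=2$. Balls
without a specified center are centered at the origin. The function
$$U_{s,z}(x)=\left(\frac{2s}{\big|s^2-|x-z|^2\big|}\right)^m$$
solves \eqref{eq-Eq} on both sides of the sphere $\partial B_s(z)$.

\begin{lemma}\label{lemma-Comparison}
Let $u_1$ and $u_2$ solve \eqref{eq-Eq} in an open set $G$, possibly
unbounded. If $u_1$ is continuous on $\overline G$ and $u_2=\infty$ on
$\partial G$, then $u_1\le u_2$ in $G$.
\end{lemma}

\begin{proof}
The function $u_1-u_2-U_{s,0}$ tends to $-\infty$ at the boundary of
$G\cap B_s$. It has no positive maximum, since its Laplacian
$\kappa(u_1^p-u_2^p-U_{s,0}^p)$ is positive wherever $u_1>u_2+U_{s,0}$.
Hence $u_1\le u_2+U_{s,0}$ in $G\cap B_s$. Now let $s\to\infty$.
\end{proof}

Fix $\ell\ge0$ and put $e=(\ell+2)e_n$. For an $\ell$-Lipschitz function
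$f$ on $\mathbb R^{n-1}$ with $f(0)=0$, let $E_f=\{x:\,x_n>f(x')\}$. The
Lipschitz condition gives
\begin{equation}\label{eq-Slide}
\overline B_t(y+te)\subset E_f\quad\text{for all }y\in\overline{E_f}
\text{ and }t>0.
\end{equation}
We consider domains such that, for some such $f$ and some $0<R\le\infty$,
\begin{equation}\label{eq-Graph}
\Omega\cap B_R=E_f\cap B_R.
\end{equation}
Then $0\in\partial\Omega$, and so $d(x)\le|x|$.

\begin{lemma}\label{lemma-Bounds}
Let $u$ solve \eqref{eq-Eq}-\eqref{eq-Bdry} in a domain satisfying
\eqref{eq-Graph}. Then, with $C=C(n,\ell)$,
$$C^{-1}\le d^mu\le2^m,\qquad d|\nabla u|+d^2|\nabla^2u|\le Cu
\quad\text{in }\Omega\cap B_{R/(\ell+6)}.$$
\end{lemma}

\begin{proof}
For any $x\in\Omega$ and $s<d(x)$, Lemma \ref{lemma-Comparison} gives
$u(x)\le U_{s,x}(x)=(2/s)^m$. So $d^mu\le2^m$ in all of $\Omega$.

Now fix $x\in\Omega\cap B_{R/(\ell+6)}$, write $d=d(x)$, and take
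$q\in\partial\Omega$ with $|x-q|=d$. The ball $\overline B_d(q-de)$ lies
in $B_R$. Since $q\notin E_f$, this ball misses $\overline{E_f}$ by
\eqref{eq-Slide}, and hence it misses $\overline\Omega$. By Lemma
\ref{lemma-Comparison},
\begin{equation}\label{eq-Lower}
u(x)\ge U_{d,q-de}(x)\ge 2^m(\ell+3)^{-2m}d^{-m}.
\end{equation}
Finally, $y\mapsto d^mu(x+dy)$ solves \eqref{eq-Eq} in $B_{1/2}$ and is
at most $4^m$ there. The interior gradient and Schauder estimates bound
its first and second derivatives at $0$ by a constant $C(n)$. With
\eqref{eq-Lower}, this proves the last assertion.
\end{proof}

By a \emph{Lipschitz cone} we mean a set $V=E_g$, where $g$ is
$\ell$-Lipschitz and positively homogeneous of degree one. Lemma
\ref{lemma-Bounds} applies to it with $R=\infty$.

\begin{lemma}\label{lemma-ConeSolution}
In a Lipschitz cone $V$, the problem \eqref{eq-Eq}-\eqref{eq-Bdry} has
exactly one solution $u_V$, and $u_V(tx)=t^{-m}u_V(x)$ for all $t>0$.
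\end{lemma}

\begin{proof}
Exhaust $V$ by bounded smooth domains $G_1\Subset G_2\Subset\cdots$. By
Lemma \ref{lemma-Comparison}, the solutions in $G_j$ decrease with $j$
and satisfy \eqref{eq-Lower}, with $d$ the distance to $\partial V$. By
interior estimates, their limit is a solution in $V$. If $v_1$ and $v_2$
are two solutions, then $v_1(\cdot+te)\le v_2$ for $t>0$, by
\eqref{eq-Slide} and Lemma \ref{lemma-Comparison}. Letting $t\to0$ and
exchanging $v_1$ and $v_2$, we get $v_1=v_2$. In particular, the solution
$t^mu_V(tx)$ coincides with $u_V(x)$.
\end{proof}

\section{Tangent Cones}\label{sec-Cones}

In this section we straighten the faces of $\Omega$, following the
construction of $T$ in \cite{HS}. Under \eqref{eq-Graph}, the dilated
domains $t^{-1}\Omega$ are described by the functions $f_t(x')=f(tx')/t$.
If $f_t\to g$ locally uniformly as $t\to0^+$, then the Lipschitz cone
$E_g$ is the \emph{tangent cone} of $\Omega$ at $0$.

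We shall use maps $T\in C^{1,1}(B_R;\mathbb R^n)$ with
\begin{equation}\label{eq-T}
T(0)=0,\qquad DT(0)=I,\qquad \|DT-I\|\le\tfrac12\ \text{ in }B_R.
\end{equation}
Since $x\mapsto x-Tx$ is a contraction, such a map is a
$C^{1,1}$-diffeomorphism onto an open set, and
\begin{equation}\label{eq-BiLipschitz}
\tfrac12|x-y|\le|Tx-Ty|\le\tfrac32|x-y|,\qquad B_{R/2}\subset T(B_R).
\end{equation}

\begin{lemma}\label{lemma-Chart}
Let $\Omega$ be as in Theorem \ref{thrm-Main}, in coordinates such that
$x_0=0$ and \eqref{eq-Graph} holds. Then $\Omega$ has a tangent cone $V$
at $0$. After decreasing $R$, there is a map
$T\in C^{1,1}(B_R;\mathbb R^n)$ which satisfies \eqref{eq-T} and, for all
$x\in B_R$,
\begin{equation}\label{eq-Match}
x\in\Omega\iff Tx\in V,\qquad x\in\partial\Omega\iff Tx\in\partial V.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_i$ be the tangent plane of $S_i$ at $0$, with unit normal $\nu_i$.
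Near $0$, $S_i$ is a graph over $P_i$, so it is the zero set of a
$C^{1,1}$-function $\sigma_i$ with $\nabla\sigma_i(0)=\nu_i$. Take an
orthonormal basis $\nu_{k+1},\dots,\nu_n$ of $P_1\cap\dots\cap P_k$, and
put $\sigma_i(x)=\nu_i\cdot x$ for $i>k$. Define $T$ by
$$\nu_i\cdot Tx=\sigma_i(x),\qquad i=1,\dots,n.$$
For $R$ small, \eqref{eq-T} holds and $T$ maps $\partial\Omega\cap B_R$
into $P=P_1\cup\dots\cup P_k$.

Consider $G=T(\Omega\cap B_R)\cap B_{R/2}$. Its boundary relative to
$B_{R/2}$ lies in $P$. The components of $\mathbb R^n\setminus P$ are
convex cones, so the union $W$ of those which meet $G$ satisfies
$W\cap B_{R/2}=G\setminus P$. Let $V$ be the interior of $\overline W$,
an open cone. Relative to $B_{R/2}$, the sets $W$ and $G$ have the same
closure, and $G$ is the interior of its closure, because $E_f$ has this
property and $T$ is a homeomorphism. Therefore $V\cap B_{R/2}=G$, and
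\eqref{eq-Match} holds once $R$ is replaced by $R/3$.

It remains to identify $V$. By the Arzel\`a-Ascoli theorem, every
sequence $t\to0^+$ has a subsequence along which $f_t$ converges locally
uniformly to an $\ell$-Lipschitz function $g$. Given $y\in\mathbb R^n$,
the points $y_t=T^{-1}(ty)/t$ tend to $y$. For small $t$,
\eqref{eq-Match} shows that $y\in V$ if and only if $y_t\in E_{f_t}$.
Hence $E_g\subset V\subset\overline{E_g}$, and $V=E_g$ since $V$ is open.
So $g$ does not depend on the subsequence, and $V$ is the tangent cone.
\end{proof}

\section{Estimates near Singular Points}\label{sec-Singular}

Throughout this section, $u$ solves \eqref{eq-Eq}-\eqref{eq-Bdry} in a
bounded domain $\Omega$ satisfying \eqref{eq-Graph}, $V$ is a Lipschitz
cone, and $T$ is any $C^{1,1}$-map satisfying \eqref{eq-T} and
\eqref{eq-Match}. Constants depend only on $n$, $\ell$, $R$ and
$\|D^2T\|_{L^\infty}$. We put
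$$v=u_V,\qquad w=v\circ T,\qquad r_0=R/(\ell+6).$$
The function $w$ is locally $C^{1,1}$ in $\Omega\cap B_R$, and relations
involving its second derivatives are meant almost everywhere. We first
record that $w$ is an approximate solution.

\begin{lemma}\label{lemma-w}
In $\Omega\cap B_{r_0}$, we have
$d/2\le\operatorname{dist}(Tx,\partial V)\le3d/2$ and
$$C^{-1}\le d^mw\le C,\qquad|\nabla w|\le C\frac wd,\qquad
|\Delta w-\kappa w^p|\le C|x|\frac w{d^2}.$$
\end{lemma}

\begin{proof}
The points of $\partial\Omega$ nearest to $x$ lie in $B_R$, and the
points of $\partial V$ nearest to $Tx$ lie in $B_{R/2}$. So the first
assertion follows from \eqref{eq-BiLipschitz} and \eqref{eq-Match}. Lemma
\ref{lemma-Bounds} for $v$ then gives the bounds for $w$ and $\nabla w$.
By the chain rule and the equation for $v$,
$$\Delta w-\kappa w^p=\sum_{i,j}v_{ij}(Tx)
\big(\nabla T^i\cdot\nabla T^j-\delta_{ij}\big)+\sum_iv_i(Tx)\Delta T^i.$$
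Since $\|DT-I\|\le C|x|$, the right-hand side is bounded in absolute
value by $C(|x|d^{-2}+d^{-1})w$. It remains to recall that $d\le|x|$.
\end{proof}

The next lemma is the only place where the conformal invariance of
\eqref{eq-Eq} is used.

\begin{lemma}\label{lemma-Kelvin}
There is a constant $K$ such that
\begin{equation}\label{eq-Rough}
\left|\frac uw-1\right|\le K\min\left\{1,\frac{|x|^2}d\right\}
\quad\text{in }\Omega\cap B_{r_0}.
\end{equation}
\end{lemma}

\begin{proof}
Write $x^*=x/|x|^2$ and $\Omega^*=\{x^*:\,x\in\Omega\}$. The Kelvin
transform $u^*(y)=|y|^{2-n}u(y^*)$ satisfies
$\Delta u^*(y)=|y|^{-n-2}(\Delta u)(y^*)=\kappa u^*(y)^p$. As $\Omega$ is
bounded, $0\notin\overline{\Omega^*}$, and so $u^*$ solves
\eqref{eq-Eq}-\eqref{eq-Bdry} in $\Omega^*$.

Choose $M\ge1/R$ such that $|Tx-x|\le M|x|^2$ in $B_R$. If $0<|x|<R$,
then $x^*$ is within distance $M$ of the point $Tx/|x|^2$, which belongs
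to $V$ exactly when $x\in\Omega$. If $|x|\ge R$, then $x^*$ is within
distance $M$ of the origin, which belongs to $\overline V\setminus V$.
Consequently,
$$\operatorname{dist}(y,\overline V)\le M\ \text{ for }y\in\overline{\Omega^*},
\qquad
\operatorname{dist}(y,\mathbb R^n\setminus V)\le M\ \text{ for }y\notin\Omega^*.$$
By \eqref{eq-Slide} for $V$, these two statements imply, respectively,
$$\overline{\Omega^*}+Me\subset V,\qquad\overline V+Me\subset\Omega^*.$$
Lemma \ref{lemma-Comparison} now gives $v(\cdot+Me)\le u^*$ in $\Omega^*$
and $u^*(\cdot+Me)\le v$ in $V$. We have $u^*(x^*)=|x|^{n-2}u(x)$ and, by
homogeneity, $v(x^*\pm Me)=|x|^{n-2}v(x\pm M|x|^2e)$. Hence, for
$x\in\Omega$,
\begin{equation}\label{eq-Sandwich}
v(x+M|x|^2e)\le u(x)\le v(x-M|x|^2e),
\end{equation}
where the second inequality requires $x-M|x|^2e\in V$.

Let $x\in\Omega\cap B_{r_0}$. By Lemmas \ref{lemma-Bounds} and
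\ref{lemma-w}, $|u/w-1|\le C$. This already proves \eqref{eq-Rough} if
$d\le4C_1|x|^2$, where $C_1=M(1+|e|)$. If $d>4C_1|x|^2$, then the two
points $x\pm M|x|^2e$, being within distance $C_1|x|^2$ of $Tx$, lie in
$B_{d/4}(Tx)$. This ball is contained in $V$, at distance at least $d/4$
from $\partial V$, so $|\nabla v|\le Cd^{-m-1}$ in it. By
\eqref{eq-Sandwich} and the mean value theorem,
\[
|u(x)-v(Tx)|\le C|x|^2d^{-m-1}\le C\frac{|x|^2}{d}\,w(x).\qedhere
\]
\end{proof}

We now improve the right-hand side of \eqref{eq-Rough} to a multiple of
$|x|$.

\begin{theorem}\label{thrm-Estimate}
There are positive constants $r\le r_0$ and $A$ such that
$$|u-w|\le A|x|w\quad\text{in }\Omega\cap B_r.$$
\end{theorem}

\begin{proof}
{\it Step 1.} We linearize the equation. The function
$\varphi(t)=(t^p-1)/(t-1)$, with $\varphi(1)=p$, is continuous and greater
than $1$ on $(0,\infty)$. In $\Omega\cap B_{r_0}$, define
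$$L=\Delta-Q,\qquad Q=\kappa w^{p-1}\varphi(u/w),$$
so that $Q(u-w)=\kappa(u^p-w^p)$. By Lemma \ref{lemma-w},
\begin{equation}\label{eq-L1}
|L(u-w)|=|\kappa w^p-\Delta w|\le C|x|\frac w{d^2}.
\end{equation}
By Lemmas \ref{lemma-Bounds} and \ref{lemma-w}, both $u/w$ and
$d^2w^{p-1}$ lie between positive constants. Hence
$Q\ge\kappa w^{p-1}+2\lambda d^{-2}$ for some constant $\lambda>0$, and
we can fix $r\le r_0$ such that
$$Lw\le(C|x|-2\lambda)\frac w{d^2}\le-\lambda\frac w{d^2}
\quad\text{in }\Omega\cap B_r.$$
Using $d\le|x|$ and $d|\nabla w|+d^2|\Delta w|\le Cw$, we obtain in
$\Omega\cap B_r$
\begin{equation}\label{eq-L2}
L(|x|w)=|x|Lw+\frac{2x\cdot\nabla w+(n-1)w}{|x|}
\le(Cd-\lambda|x|)\frac w{d^2},
\end{equation}
and, for a sufficiently small constant $\eta\in(0,1)$,
\begin{equation}\label{eq-L3}
\begin{split}
L(w^{1+\eta})&=w^\eta\Big(Lw+\eta\Delta w
+\eta(1+\eta)\frac{|\nabla w|^2}w\Big)\\
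&\le(C\eta-\lambda)\frac{w^{1+\eta}}{d^2}\le0.
\end{split}
\end{equation}

\smallskip

{\it Step 2.} We apply the maximum principle. For $A\ge2K/r$,
$\varepsilon>0$ and either choice of sign, set
$$h=\pm(u-w)-A|x|w-\varepsilon w^{1+\eta},\qquad
G=\{x\in\Omega\cap B_r:\,h(x)>0\}.$$
By Lemma \ref{lemma-Kelvin}, every point of $G$ satisfies
$$A|x|<K,\qquad\varepsilon w^\eta<K,\qquad Ad<K|x|.$$
The first inequality gives $G\subset B_{r/2}$, and the second bounds $d$
from below in $G$. So $\overline G$ is a compact subset of
$\Omega\cap B_r$, and $h=0$ on $\partial G$. The third inequality and
\eqref{eq-L1}-\eqref{eq-L3} give, in $G$,
$$\Delta h\ge Lh\ge\big(\lambda A|x|-CAd-C|x|\big)\frac w{d^2}
\ge\big(\lambda A-CK-C\big)|x|\frac w{d^2}.$$
Here $C$ is independent of $A$ and $\varepsilon$, and we fix $A$ with
$\lambda A\ge C(K+1)$. Since $h$ is locally $C^{1,1}$, the inequality
$\Delta h\ge0$ holds in the sense of distributions. Thus $h$ is
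subharmonic in $G$ and vanishes on $\partial G$, so $h\le0$ in $G$. This
means that $G$ is empty. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-Main}]
After a rigid motion, $x_0=0$ and \eqref{eq-Graph} holds. Take $V$ and
$T$ from Lemma \ref{lemma-Chart}, and restrict $T$ to the ball $B_r$ of
Theorem \ref{thrm-Estimate}. The mapping properties of $T$ are
\eqref{eq-Match}, and Theorem \ref{thrm-Estimate} is \eqref{eq-Main}. The
constants depend only on $n$, the Lipschitz constant $\ell$, the
$C^{1,1}$-norms of $S_1,\dots,S_k$, the size of the neighborhood in which
these describe $\partial\Omega$, and the norm of the inverse of the
matrix $(\nu_i\cdot\nu_j)_{i,j\le k}$.
\end{proof}

\begin{remark}
The signed distances to $S_1,\dots,S_k$ are $C^{1,1}$ near $x_0$ and may
serve as $\sigma_1,\dots,\sigma_k$ in Lemma \ref{lemma-Chart}. With this
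choice, $T$ is the particular map used in \cite{HS}, and \eqref{eq-Main}
becomes the estimate in terms of signed distances in
\cite[Theorem 6.3]{HS}.
\end{remark}

\begin{remark}
The hypersurfaces $S_i$ play no role in this section. Theorem
\ref{thrm-Estimate} holds for every Lipschitz cone and every
$C^{1,1}$-map satisfying \eqref{eq-T} and \eqref{eq-Match}. For
$C^2$-maps, this more general statement is contained in \cite{SWX}.
\end{remark}

\end{document}
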